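\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\mL}{\mathbb L}
\newcommand{\mW}{\mathbb W}
\newcommand{\bW}{\boldsymbol W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Sharp well-posedness of rough differential equations]{Sharp Well-posedness of Rough Differential Equations up to the Ladyzhenskaya--Prodi--Serrin Line}
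\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exponents $p,q$ for which every drift in $L^q_tL^p_x$ gives a Brownian rough differential equation that, almost surely, has exactly one solution from every initial value. They are those with $p\ge2$, $p>d$ and $\frac dp+\frac2q\le1$, the critical line included. The diffusion coefficient is elliptic, of class $C^{1+}$ in space and of finite variation of order less than $2$ in time, and both thresholds are optimal for Davie solutions. This improves a theorem of Hao and L\^e, who assume strict subcriticality, class $C^{2+}$ and bounded variation. At the excluded endpoint we construct an arbitrarily small drift in $C_tL^d_x$, divergence-free if $d\ge2$, for which uniqueness in law fails. Together these results answer a question of R\"ockner and Zhao on unconditional uniqueness.
\end{abstract}
\maketitle

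\section{Introduction}
This paper is concerned with the equation
\begin{equation}\label{SDE}
\dd X_t=b(t,X_t)\dd t+\sigma(t,X_t)\dd W_t,\qquad t\in[0,T],
\end{equation}
in $\R^d$, where $W$ is a $d$-dimensional Brownian motion, $\sigma$ is elliptic, and the Borel drift $b$ is merely integrable.

A weak solution is a continuous adapted process, on a filtered space carrying $W$, that satisfies $\int_0^T|b(t,X_t)|\dd t<\infty$ almost surely and solves \eqref{SDE} in It\^o's sense. We require nothing else of it. It is strong if it is adapted to the completed filtration of $W$. Write $\mL^p_q:=L^q([0,T];L^p(\R^d))$. Krylov and R\"ockner \cite{KR} proved strong existence and pathwise uniqueness for $\sigma=\mathbb I$ and $b\in\mL^p_q$ with $p\ge2$ and $d/p+2/q<1$; see \cite{XXZZ} for Sobolev $\sigma$.

The critical line $d/p+2/q=1$, named after Ladyzhenskaya, Prodi and Serrin, was studied in \cite{BFGM,Kry21,RZ,KM,Kry25}. R\"ockner and Zhao \cite{RZ} take $d\ge3$ and $\sigma=\mathbb I$. They construct a strong solution if (a) $b\in C([0,T];L^d)$, or (b) $b\in\mL^p_q$ with critical $p,q\in(2,\infty)$. They prove it unique among the solutions that obey a Krylov estimate, and ask whether this restriction can be removed \cite[Remark 1.2(iii)]{RZ}. Conditional and unconditional uniqueness are also discussed in \cite{Kry25}.

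Path-by-path uniqueness asks for more. One freezes the Brownian path and allows all continuous solutions, adapted or not. For additive noise it was proved by Davie \cite{Dav07} for bounded drifts, with a second proof by Shaposhnikov \cite{Sha}, and by Anzeletti, L\^e and Ling \cite{ALL} in the Krylov--R\"ockner class. A subcritical version for fractional noise is in \cite{BLM}. On the critical line, the results of \cite{BFGM} concern almost every initial value.

For multiplicative noise one reads \eqref{SDE} as the rough differential equation (RDE)
\begin{equation}\label{RDE}
Y_t=x+\int_s^tb(r,Y_r)\dd r+\int_s^t\sigma(r,Y_r)\dd\bW_r(\omega)
\end{equation}
driven by the It\^o lift $\bW$; see Definition \ref{def:davie}. Davie treated $\sigma\in C^{1+}$ without drift in \cite[Section 4]{Dav08}, and outlined an argument for bounded drifts in \cite{Dav11}. The closest earlier result is due to Hao and L\^e \cite{HL}. They prove that \eqref{RDE} is almost surely well posed for all $x$ if $\sigma$ is elliptic, $C^{2+}$ in space and of bounded variation in time, and $b$ is uniformly locally in $\mL^p_q$ with $p,q\in(2,\infty)$ and $d/p+2/q<1$.

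We weaken each of these regularity and integrability hypotheses to its threshold. Set
\[
\cJ^*:=\Big\{(p,q)\in[1,\infty]^2:\ p\ge2,\ \ p>d,\ \ \frac dp+\frac2q\le1\Big\}.
\]
For $d\ge2$ this is the closed region $d/p+2/q\le1$ with the single point $(d,\infty)$ removed.

\begin{assumption}\leavevmode
\begin{itemize}
\item[(H$_\sigma$)] There are $\kappa_0>1$, $\epsilon\in(0,1)$ and $\varrho\in[1,2)$ such that
\[
\kappa_0^{-1}|\xi|\le|\sigma(t,x)\xi|\le\kappa_0|\xi|,\qquad \|\nabla\sigma(t,\cdot)\|_{C^\epsilon}\le\kappa_0
\]
for all $t,x,\xi$, and $t\mapsto\sigma(t,\cdot)\in L^\infty$ is continuous with finite $\varrho$-variation.
\item[(H$_b$)] $b$ is Borel and $\sup_z\|b\1_{\{|x-z|\le1\}}\|_{\mL^p_q}<\infty$ for some $(p,q)\in\cJ^*$.
\end{itemize}
\end{assumption}

\begin{theorem}\label{thm:main}
Under {\rm(H$_\sigma$)} and {\rm(H$_b$)} there is an event of full probability on which \eqref{RDE} has exactly one solution $X^{s,x}$ on $[s,T]$ for every $(s,x)\in[0,T)\times\R^d$. On this event $x\mapsto X^{s,x}_t$ is locally H\"older continuous of every order less than $1$, uniformly in $s\le t$. For each $(s,x)$, the process $X^{s,x}$ is a strong solution of \eqref{SDE}, and every weak solution started at $(s,x)$ and driven by $W$ equals it almost surely.
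\end{theorem}

To our knowledge, path-by-path uniqueness for every initial value is new on the critical line even for additive noise. The point missing from that line cannot be added, even for small drifts that are continuous in time.

\begin{theorem}\label{thm:end}
Let $d\ge1$, $\sigma=\mathbb I$ and $\delta>0$. There is a compactly supported $b\in C([0,T];L^d(\R^d))$ with $\sup_t\|b(t)\|_{L^d}\le\delta$, divergence-free if $d\ge2$, such that \eqref{SDE} has two weak solutions with $X_0=0$ and different laws.
\end{theorem}

So the answer to the question of R\"ockner and Zhao is yes in case (b) and no in case (a). L\"u and R\"ockner \cite{LR} obtained non-uniqueness in law for divergence-free drifts with $d/p+1/q>1$, which for $q=\infty$ means $p<d$. Luo and Zhao \cite{LZ} recently found a divergence-free drift in $\mL^d_\infty$, with no smallness, that has no strong solution. Theorem \ref{thm:end} concerns the smaller class $C_tL^d_x$, in which strong solutions do exist when $d\ge3$.

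\begin{theorem}\label{thm:sharp}\leavevmode
\begin{enumerate}
\item[(i)] Let $\sigma=\mathbb I$ and $(p,q)\in[1,\infty]^2\setminus\cJ^*$. There is a compactly supported $b\in\mL^p_q$ such that the set of $\omega$ for which \eqref{RDE} has two solutions on $[0,T]$ with a common initial value is not null.
\item[(ii)] Let $b=0$. There are bounded, uniformly elliptic coefficients $\sigma=\sigma(t)\in C^{1/2}$ and $\sigma=\sigma(x)\in C^1_b$ for each of which, almost surely, \eqref{RDE} has no solution on $[0,T]$.
\end{enumerate}
\end{theorem}

Hence $\cJ^*$ is exactly the range in which Theorem \ref{thm:main} holds, and neither $\varrho=2$ nor $\epsilon=0$ can be allowed. We do not settle path-by-path uniqueness for \emph{time-independent} $b\in L^d$.

\begin{remark}
It is asked in \cite{HL} whether the good event can be chosen independently of the Borel representative of $b$. It cannot. Take $\sigma=\mathbb I$, fix any $\omega$, and let $b$ be $e_1$ times the indicator of the graph of $t\mapsto W_t(\omega)+te_1$. Then $b=0$ almost everywhere, and both $W_t(\omega)$ and $W_t(\omega)+te_1$ are solutions.
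\end{remark}

\subsection*{Methods}
We take the telescoping argument from \cite{Sha}, the use of the finite variation of the drift term from \cite{ALL}, and the driftless flow as reference object from \cite{HL}.

What makes the critical line accessible is that the proof involves two different thresholds. Almost Lipschitz bounds for flows need $d/p+2/q\le1$. We get them from an energy estimate for moments of the Jacobian, in the spirit of \cite{BFGM,Kry21}. Occupation bounds along an arbitrary solution are governed instead by $d/p+1/q<1$, a condition familiar from weak existence \cite{Kry20,BG}. On the critical line the second inequality is strict, except at $(d,\infty)$. The large values of $b$ therefore contribute polynomially little along \emph{every} solution, and we can compare the solution with the flows of truncated drifts. No stability theory for RDEs is used, which is why $C^{1+}$ suffices.

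Theorem \ref{thm:end} is proved by convex integration for the Fokker--Planck equation, followed by the superposition principle. This scheme goes back to \cite{MS,BCD,LR}; concentration in time is used in \cite{CL} and moving bumps in \cite{BCK}. At critical scaling the diffusion error is larger than the flux that a small drift can supply. We overcome this by moving a bump of mass very fast. The drift then reduces the $L^1$ norm of the error to first order, while diffusion increases it only to second order.

\subsection*{Structure of the paper}
Section \ref{s2} fixes the notion of solution. Section \ref{s3} rewrites the RDE and the SDE in terms of the driftless flow. Section \ref{s4} contains the regularization estimates, and Section \ref{s5} proves Theorem \ref{thm:main}. The counterexamples are in Section \ref{s6}.

\subsection*{Notation}
By Brownian scaling we take $T=1$. The norm of $L^m(\Omega)$ is $\|\cdot\|_m$, and $B_M$ is the closed ball of radius $M$ about $0$. The set of intervals $[j2^{-k},(j+1)2^{-k}]\subset[0,1]$ is $\cD_k$, and its elements are called dyadic. For $I=[s,t]$ we write $F_I$ for $F_{s,t}$. For a function $F$ on $\R^d$,
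\[
[F]_{\beta,M}:=\sup_{x\in B_M}|F(x)|+\sup_{x\in B_M,\ y\in\R^d\setminus\{x\}}\frac{|F(x)-F(y)|}{|x-y|^\beta}.
\]
Repeated indices are summed, and constants $C$ may change between lines.

\section{Preliminaries on rough differential equations}\label{s2}

\subsection{Davie solutions}
A \emph{control} is a continuous superadditive function $w(s,t)\ge0$, $s\le t$, that vanishes on the diagonal. If $\theta>1$, the sum of $w(I)^\theta$ over non-overlapping intervals tends to $0$ with their maximal length. Put $W_{s,t}:=W_t-W_s$, $\mW^{lj}_{s,t}:=\int_s^tW^l_{s,r}\dd W^j_r$ and
\[
\Gamma^i_{s,t}(x):=\sigma^i_j(s,x)W^j_{s,t}+(\partial_k\sigma^i_j\,\sigma^k_l)(s,x)\mW^{lj}_{s,t}.
\]
We use the same notion of solution as \cite{HL}, which comes from \cite{Dav08}.

\begin{definition}\label{def:davie}
A continuous path $Y$ on $[s_0,t_0]$ \emph{solves} \eqref{RDE} if $\int_{s_0}^{t_0}|b(r,Y_r)|\dd r<\infty$ and, for some control $w$ and some $\theta>1$,
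\[
J_{s,t}:=Y_t-Y_s-\int_s^tb(r,Y_r)\dd r-\Gamma_{s,t}(Y_s)\quad\text{satisfies}\quad|J_{s,t}|\le w(s,t)^\theta .
\]
\end{definition}
For $\sigma=\mathbb I$ this means $J=0$, which is the usual integral equation.

\subsection{Uniform bounds from moment bounds}
The following variants of Kolmogorov's criterion are proved in Appendix \ref{app}.

\begin{lemma}\label{lem:kol}
In both parts, the hypotheses are assumed for all $m\ge1$.
\begin{enumerate}
\item[(i)] Let $F$ be a continuous random field on $\R^d$ with $\|F(x)\|_m\le C_m$ and $\|F(x)-F(y)\|_m\le C_m|x-y|^{\beta'}$. Then $[F]_{\beta,M}$ has all moments for $0<\beta<\beta'$.
\item[(ii)] Let $Z$ be a continuous random field on a compact set $D\subset\R^n$ with $\|Z(z)-Z(z')\|_m\le C_m|z-z'|^\kappa$ for some $\kappa>0$, and $\|Z(z)\|_m\le C_m\phi(z)$ for a bounded deterministic $\phi$. For $0<a<1$ there is $\Lambda$ with all moments such that $|Z|\le\Lambda\phi^a$ on $D$.
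\end{enumerate}
The moment bounds depend on the field only through the constants $C_m$.
\end{lemma}

\section{SDEs and RDEs driven by Brownian rough paths}\label{s3}
We assume (H$_\sigma$) in Sections \ref{s3}--\ref{s5}.

\subsection{The driftless flow}
If $b$ is smooth with compact support, \eqref{SDE} has a jointly continuous flow $\Phi_{s,t}(x)$. Off one null set, $\Phi_{s,t}=\Phi_{u,t}\circ\Phi_{s,u}$ for all $s\le u\le t$. Moreover,
\begin{equation}\label{kunita}
\|\Phi_{s,t}(x)-\Phi_{s',t'}(x')\|_m\le C(|x-x'|+|s-s'|^{1/2}+|t-t'|^{1/2}),
\end{equation}
and $\Phi_{s,\cdot}(\xi)$ solves \eqref{SDE} for $\mathcal F_s$-measurable $\xi$; see \cite[Chapter 4]{Kun}. For $b=0$ we call this flow $\psi$, and we put $U_{s,t}(x):=\psi_{s,t}(x)-x$.

\begin{lemma}\label{lem:psi}\leavevmode
\begin{enumerate}
\item[(i)] There is $\Lambda_M\ge1$, with moments bounded in terms of $d,\kappa_0,M$, such that $[U_{s,t}]_{5/6,M}\le\Lambda_M(t-s)^{1/3}$ for all $s\le t$.
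\item[(ii)] There are a control $w_0$ and $\theta_0>1$ such that, almost surely, $|U_{s,t}(x)-\Gamma_{s,t}(x)|\le C_M(\omega)w_0(s,t)^{\theta_0}$ for all $M$, $s\le t$ and $x\in B_M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By the BDG inequality and \eqref{kunita},
\[
\|U_{s,t}(x)\|_m\le C(t-s)^{1/2},\qquad\|U_{s,t}(x)-U_{s,t}(y)\|_m\le C(t-s)^{1/2}|x-y|.
\]
Apply Lemma \ref{lem:kol}(ii) with $a=5/6$ to the second field for $x,y\in B_{M+1}$, and to the first on each unit cube $k+[0,1]^d$, $k\in\mathbb Z^d$. The constants $\Lambda^{(k)}$ for the cubes have uniformly bounded moments, so $\sup_k\Lambda^{(k)}(1+|k|)^{-5/6}$ has all moments. This covers $y\notin B_{M+1}$, where $|x-y|\ge(1+|y|)/(M+2)$.

(ii) Let $\tau_t:=t+\|\sigma\|^\varrho_{\varrho\text{-var};[0,t]}$ and $w_0(s,t):=\tau_t-\tau_s$. The function $\tau$ is continuous \cite[Proposition 5.8]{FV}, and $\|\sigma(t)-\sigma(s)\|_\infty\le w_0(s,t)^{1/\varrho}$. Writing $\psi_r=\psi_{s,r}(x)$, the field $Z:=U_{s,t}(x)-\Gamma_{s,t}(x)$ is the It\^o integral over $[s,t]$ of
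\begin{multline*}
[\sigma(r,\psi_r)-\sigma(s,\psi_r)]+[\sigma(s,\psi_r)-\sigma(s,x)-\nabla\sigma(s,x)(\psi_r-x)]\\
+\nabla\sigma(s,x)[\psi_r-x-\sigma(s,x)W_{s,r}].
\end{multline*}
Each term has $L^m$ norm at most $C(w_0(s,t)^{1/\varrho}+(t-s)^{(1+\epsilon)/2})$. Hence $\|Z\|_m\le Cw_0(s,t)^{1+\delta}$ with $\delta=\min(\frac1\varrho-\frac12,\frac\epsilon2)>0$. By interpolation, $\|\nabla\sigma(t)-\nabla\sigma(s)\|_\infty\le C\|\sigma(t)-\sigma(s)\|_\infty^{\epsilon/(1+\epsilon)}$. Together with \eqref{kunita}, this makes $Z$ H\"older continuous in $L^m$ in the variables $(\tau_s,\tau_t,x)$, with an exponent independent of $m$. Lemma \ref{lem:kol}(ii) gives the claim with $\theta_0=1+\delta/2$.
\end{proof}

\subsection{Orbits}
Fix $\omega$. For a continuous path $Y$ on $[s_0,t_0]$ with $\int|b(r,Y_r)|\dd r<\infty$, put
\[
K_{s,t}:=\int_s^t|b(r,Y_r)|\dd r,\qquad R_{s,t}:=Y_t-\psi_{s,t}(Y_s)-\int_s^tb(r,Y_r)\dd r.
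\]
We call $Y$ a \emph{$b$-orbit} if $\sum_{I\in\cD_k,\,I\subset[s_0,t_0]}|R_I|\to0$ as $k\to\infty$. We call it a \emph{regular} $b$-orbit if $|R_{s,t}|\le w(s,t)^\theta$ for some control $w$ and some $\theta>1$. Regular orbits are orbits, and both classes are stable under restriction.

\begin{lemma}\label{lem:self}
There is an absolute constant $C_0$ with the following property. Let $Y$ be a $b$-orbit with values in $B_M$, and put $w_Y(s,t):=2K_{s,t}+C_0\Lambda_M^6(t-s)$. On every dyadic interval $I=[s,t]$ in its domain,
\begin{equation}\label{self}
|R_I|\le C_0\Lambda_M|I|^{1/3}w_Y(I)^{5/6},\qquad|Y_t-\psi_{s,t}(Y_s)|\le w_Y(I).
\end{equation}
If $Y$ is regular, this holds on all intervals.
\end{lemma}
\begin{proof}
For $s\le u\le t$ the flow property gives
\[
R_{s,t}-R_{s,u}-R_{u,t}=U_{u,t}(Y_u)-U_{u,t}(\psi_{s,u}(Y_s)),
\]
which is at most $\Lambda_M(t-s)^{1/3}(K_{s,u}+|R_{s,u}|)^{5/6}$ in norm. Let $r_j$ be the sum of $|R|$ over the $2^j$ equal parts of $I$. By hypothesis $r_j\to0$, so $\bar r:=\sup_jr_j<\infty$. H\"older's inequality gives
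\[
r_j\le r_{j+1}+\Lambda_M(2^{-j}|I|)^{1/3}2^{j/6}(K_I+\bar r)^{5/6}.
\]
Summing in $j$ and using Young's inequality,
\[
\bar r\le C\Lambda_M|I|^{1/3}(K_I+\bar r)^{5/6}\le\tfrac12(K_I+\bar r)+C\Lambda_M^6|I|^2.
\]
Thus $K_I+\bar r\le w_Y(I)$, and both estimates follow.
\end{proof}

\subsection{Relation with RDEs and SDEs}
\begin{lemma}\label{lem:rel}\leavevmode
\begin{enumerate}
\item[(i)] Almost surely, for every Borel $b$, the solutions of \eqref{RDE} are exactly the regular $b$-orbits.
\item[(ii)] If $b\in C_c^\infty$, then almost surely all paths $\Phi_{s,\cdot}(x)$ are regular $b$-orbits.
\item[(iii)] Every weak solution of \eqref{SDE} is almost surely a $b$-orbit.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $J_{s,t}-R_{s,t}=(U_{s,t}-\Gamma_{s,t})(Y_s)$, so Lemma \ref{lem:psi}(ii) applies.

(ii) The continuous field $Z_{s,t}(x):=\Phi_{s,t}(x)-\psi_{s,t}(x)-\int_s^tb(r,\Phi_{s,r}(x))\dd r$ is the It\^o integral of $\sigma(r,\Phi_{s,r}(x))-\sigma(r,\psi_{s,r}(x))$. Gronwall's lemma gives $\|\Phi_{s,r}(x)-\psi_{s,r}(x)\|_m\le C(r-s)$, so $\|Z_{s,t}(x)\|_m\le C(t-s)^{3/2}$. By Lemma \ref{lem:kol}(ii), $|Z_{s,t}(x)|\le C_M(\omega)(t-s)^{5/4}$ for $x\in B_M$. Along a path $Y$ of the flow, $R_{s,t}=Z_{s,t}(Y_s)$.

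(iii) Switch the drift off when $K$ reaches $N$, and continue with the driftless equation. Since $N$ is arbitrary, it suffices to treat a process $Y$ whose drift term is adapted with total variation $K\le N$. For $I=[s,t]$ and $r\in I$, the quantity $R_{s,r}$ is the It\^o integral of $\sigma(u,Y_u)-\sigma(u,\psi_{s,u}(Y_s))$. The BDG inequality in $L^1$ gives
\[
\E\sup_{r\in I}|R_{s,r}|\le C|I|^{1/2}\Big(\E K_I+\E\sup_{r\in I}|R_{s,r}|\Big)<\infty.
\]
So $\E\sum_{I\in\cD_k}|R_I|\le CN2^{-k/2}$ for large $k$, which is summable.
\end{proof}

\section{Regularization estimates}\label{s4}
In this section and the next, $p\in[2,\infty]$, $p>d$, and
\[
q=\frac2{1-d/p}\in[2,\infty).
\]
This is no restriction in (H$_b$), because $q$ can be lowered. Write $\|f\|_I:=\|f\|_{L^q(I;L^p)}$ and $\|f\|:=\|f\|_{[0,1]}$.

\subsection{An energy estimate for stochastic flows}
\begin{proposition}\label{prop:energy}
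Let $b,f\in C_c^\infty$, let $\Phi$ be the flow with drift $b$, and let $\nu<1$ and $m\ge1$. For $I=[s,t]$ and $|x-y|\le1$,
\begin{align}
\|\Phi_{s,t}(x)-\Phi_{s,t}(y)\|_m&\le C|x-y|^\nu,\label{en1}\\
\Big\|\int_I[f(r,\Phi_{s,r}(x))-f(r,\Phi_{s,r}(y))]\dd r\Big\|_m&\le C\|f\|_I|x-y|^\nu,\label{en2}
\end{align}
where $C$ depends only on $d,p,\kappa_0,\nu,m$ and an upper bound for $\|b\|$.
\end{proposition}
\begin{proof}
We may take $f$ scalar with $\|f\|_I\le1$, and $m$ even with $1-d/m\ge\nu$. Mollifying $\sigma$ in $x$ at a small scale preserves the ellipticity and Lipschitz bounds up to a factor $2$, and the corresponding flows converge in $L^m$. So we may assume that $\sigma$ is smooth in $x$ with bounded derivatives.

Let $\sigma_k$ be the columns of $\sigma$, and define the square matrices of size $d+1$
\[
\mathsf B=\begin{pmatrix}\nabla b&0\\ \nabla f&0\end{pmatrix},\qquad\mathsf S_k=\begin{pmatrix}\nabla\sigma_k&0\\0&0\end{pmatrix}.
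\]
For $u\in I$, $x\in\R^d$ and $\eta\in\R^{d+1}$, let $X_r=\Phi_{u,r}(x)$ and solve
\[
\dd\xi_r=\mathsf B(r,X_r)\xi_r\dd r+\mathsf S_k(r,X_r)\xi_r\dd W^k_r,\qquad\xi_u=\eta.
\]
If $u=s$ and $\eta=(\eta',0)$, then $\xi_t$ is the derivative in direction $\eta'$ of
\[
\Psi(x):=\Big(\Phi_{s,t}(x),\int_If(r,\Phi_{s,r}(x))\dd r\Big).
\]
The function $v(u,x,\eta):=\E|\xi_t|^m$ belongs, in $\eta$, to the finite-dimensional space $\mathcal P$ of homogeneous polynomials of degree $m$. Its coefficients are bounded together with their $x$-derivatives. With $a=\frac12\sigma\sigma^*$, it solves the backward equation
\[
\partial_uv+a_{ij}\partial_i\partial_jv+b\cdot\nabla v+(\mathsf B\eta)\cdot\nabla_\eta v+\sigma_{ik}(\mathsf S_k\eta)\cdot\nabla_\eta\partial_iv+\tfrac12\nabla^2_\eta v(\mathsf S_k\eta,\mathsf S_k\eta)=0,
\]
with $v(t)=|\eta|^m$. For a matrix $\mathsf M$, the map $v\mapsto(\mathsf M\eta)\cdot\nabla_\eta v$ is an operator on $\mathcal P$ that depends linearly on $\mathsf M$. Also $\mathsf B=\partial_j\mathsf B_j$, where $\mathsf B_j$ has $(b,f)$ as its $j$th column and zeros elsewhere. By the product rule, the equation is a $\mathcal P$-valued system
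\[
\partial_uv+\partial_i(a_{ij}\partial_jv+P_iv)+Q_i\partial_iv+Nv=0,
\]
with $|P_i|+|Q_i|\le C(1+g)$ and $|N|\le C$, where $g:=|b|+|f|$.

Fix a scalar product on $\mathcal P$ and a point $x_0$. Put $\varpi(x):=\exp(-\sqrt{1+|x-x_0|^2})$ and $V:=\varpi v$. Test the system with $\varpi^2v$. Ellipticity and $|\nabla\varpi|\le\varpi$ give
\[
-\frac{\dd}{\dd u}\|V\|_{L^2}^2+c\|V\|_{H^1}^2\le C\|V\|_{L^2}^2+C\|gV\|_{L^2}^2.
\]
Since $p\ge2$ and $p>d$, the H\"older, Gagliardo--Nirenberg and Young inequalities give, for any $c'>0$,
\[
\|gV\|_{L^2}^2\le C\|g(u)\|_{L^p}^2\|V\|_{L^2}^{2-2d/p}\|V\|_{H^1}^{2d/p}\le c'\|V\|_{H^1}^2+C_{c'}\|g(u)\|_{L^p}^q\|V\|_{L^2}^2.
\]
Gronwall's lemma yields $\|V(s)\|_{L^2}\le C$. Hence $\E\int_{|x-x_0|\le1}|\nabla\Psi|^m\dd x\le C$ for every $x_0$. Morrey's inequality gives \eqref{en1} and \eqref{en2}.
\end{proof}

\subsection{Davie estimates for the driftless flow}
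For continuous compactly supported $f$ and $I=[s,t]$, put $A^f_I(x):=\int_If(r,\psi_{s,r}(x))\dd r$. Fix the exponents
\[
\beta:=1-\frac1{2q},\qquad\alpha:=\frac1{32q},\qquad\gamma:=\frac1{8q(d+1)},
\]
and define
\[
\Xi_M(f):=\sum_{k\ge0}2^{k\alpha}\Big(\sum_{I\in\cD_k}[A^f_I]_{\beta,M}^{2q}\Big)^{1/(2q)}.
\]

\begin{proposition}\label{prop:Xi}
For $m\ge1$ we have $\|\Xi_M(f)\|_m\le C\|f\|_{L^1}^\gamma\|f\|^{1-\gamma}$, where $C=C(d,p,\kappa_0,M,m)$ and $L^1=L^1([0,1]\times\R^d)$.
\end{proposition}
\begin{proof}
The transition density of $\psi$ has a Gaussian upper bound \cite{Aro}. By H\"older's inequality and Khasminskii's lemma, this gives the Krylov estimate
\[
\|A^f_I(x)\|_m\le C|I|^{1-\frac1{q'}-\frac d{2p'}}\|f\|_{L^{q'}(I;L^{p'})}\qquad\text{if }\frac d{p'}+\frac2{q'}<2.
\]
We use it with $(p',q')=(p,q)$, and with $(\frac1{p'},\frac1{q'})=\lambda(1,1)+(1-\lambda)(\frac1p,\frac1q)$ for $\lambda=\frac1{2d+2}$. In the second case $d/p'+2/q'=3/2$. Interpolating the norm of $f$, we get
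\[
\|A^f_I(x)\|_m\le C\|f\|_I,\qquad\|A^f_I(x)\|_m\le C|I|^{1/4}\|f\|_{L^1}^\lambda\|f\|_I^{1-\lambda}.
\]
Estimate \eqref{en2} with $b=0$ extends to continuous $f$ by uniform approximation. Take geometric means, giving the weight $\frac1{4q}$ to the last bound. With $N_I:=|I|^{2\alpha}\|f\|_{L^1}^\gamma\|f\|_I^{1-\gamma}$, this yields
\[
\|A^f_I(x)\|_m\le CN_I,\qquad\|A^f_I(x)-A^f_I(y)\|_m\le CN_I|x-y|^{\nu(1-\frac1{4q})}.
\]
The last exponent exceeds $\beta$ if $\nu$ is close to $1$. So Lemma \ref{lem:kol}(i), applied to $A^f_I/N_I$, gives $\|[A^f_I]_{\beta,M}\|_m\le CN_I$.

Finally, $\sum_{I\in\cD_k}\|f\|_I^q=\|f\|^q$ and $2(1-\gamma)\ge1$. Therefore $(\sum_{I\in\cD_k}N_I^{2q})^{1/(2q)}\le2^{-2k\alpha}\|f\|_{L^1}^\gamma\|f\|^{1-\gamma}$. Minkowski's inequality with $m\ge2q$ completes the proof.
\end{proof}

\subsection{Almost sure regularization along orbits}
Say that a continuous path $Y$ \emph{shadows $\psi$ with error $w$}, where $w$ is a control, if $|Y_t-\psi_{s,t}(Y_s)|\le w(s,t)$ on every dyadic interval $[s,t]$ in its domain. By \eqref{self}, an orbit in $B_M$ does so with error $w_Y$.

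\begin{lemma}\label{lem:chain}
Let $f$ be continuous with compact support.
\begin{enumerate}
\item[(i)] For each $I=[s_I,t_I]$ in a subset of $\cD_n$, let $Y^I:I\to B_M$ shadow $\psi$ with error $w^I$. Then
\[
\sum_I\Big|\int_If(r,Y^I_r)\dd r-A^f_I(Y^I_{s_I})\Big|\le\Xi_M(f)2^{-n\alpha}\Big(\sum_Iw^I(I)\Big)^\beta.
\]
\item[(ii)] If $Y:[s,t]\to B_M$ shadows $\psi$ with error $w$, then
\begin{gather*}
\Big|\int_s^tf(r,Y_r)\dd r\Big|\le C\,\Xi_M(f)(t-s)^\alpha(1+w(s,t)^\beta),\\
|Y_t-Y_s|\le C\Lambda_M(t-s)^{1/3}+w(s,t).
\end{gather*}
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $k\ge n$ let $S^I_k$ be the sum of $A^f_{u,v}(Y^I_u)$ over $[u,v]\in\cD_k$ contained in $I$. By continuity of $f$, $\psi$ and $Y^I$, we have $S^I_k\to\int_If(r,Y^I_r)\dd r$. An interval $[u,v]\in\cD_{k-1}$ with midpoint $c$ contributes
\[
A^f_{c,v}(Y^I_c)-A^f_{c,v}(\psi_{u,c}(Y^I_u))
\]
to $S^I_k-S^I_{k-1}$, and this is at most $[A^f_{c,v}]_{\beta,M}\,w^I(u,c)^\beta$ in norm. Since $\frac1{2q}+\beta=1$, H\"older's inequality gives
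\[
\sum_I|S^I_k-S^I_{k-1}|\le\Big(\sum_{I'\in\cD_k}[A^f_{I'}]_{\beta,M}^{2q}\Big)^{1/(2q)}\Big(\sum_Iw^I(I)\Big)^\beta.
\]
Sum over $k>n$.

(ii) On a dyadic interval $I$, use (i) together with $|A^f_I|\le\Xi_M(f)|I|^\alpha$ and $|U_I|\le\Lambda_M|I|^{1/3}$ on $B_M$. In general, the maximal dyadic subintervals of $[s,t]$ cover $(s,t)$, accumulate only at the endpoints, and include at most two of each length. Sum over them.
\end{proof}

\section{Path-by-path existence and uniqueness}\label{s5}
We now assume (H$_b$) as well.

\subsection{A priori estimates}
Fix an integer $M\ge2$ and put $b^M:=b\1_{B_M}$, which lies in $L^2([0,1]\times\R^d)$. Let $b_0:=0$. For $n\ge1$, mollify $b^M\1_{\{|b|\le2^n\}}$ finely enough to obtain $b_n\in C_c^\infty$ with
\[
|b_n|\le2^n,\qquad\|b_n\|\le\|b^M\|,\qquad\|b_n-b^M\|_{L^1}\le C2^{-n}.
\]
Then $b_n\to b$ on $[0,1]\times B_M$ outside a Lebesgue null set $\mathcal N$.

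Choose continuous functions $0\le g_n\le1$, supported in $[0,1]\times B_{M+1}$, with $\|g_n\|_{L^1}\le2^{-n}$ and $\sum_ng_n=\infty$ on $\mathcal N$. To find them, cover each point of $\mathcal N$ infinitely often by small cubes of finite total volume, and group a tail of this sequence into finite blocks of rapidly decreasing volume.

Put $f_n:=|b_{n+1}-b_n|+g_n$. At \emph{every} point of $[0,1]\times B_M$,
\begin{equation}\label{dom}
|b-b_n|\le\sum_{j\ge n}f_j\qquad\text{and}\qquad|b_{n'}-b_n|\le\sum_{j\ge n}f_j\quad(n'\ge n).
\end{equation}
Since $\|f_n\|\le C$ and $\|f_n\|_{L^1}\le C2^{-n}$, Proposition \ref{prop:Xi} shows that $\Xi^*:=\sum_n2^{n\gamma/2}\Xi_M(f_n)$ has all moments. By Lemma \ref{lem:chain}(ii), every path in $B_M$ that shadows $\psi$ with error $w$ satisfies
\begin{equation}\label{tail}
\int_s^t\sum_{j\ge n}f_j(r,Y_r)\dd r\le C\,\Xi^*2^{-n\gamma/2}(t-s)^\alpha(1+w(s,t)^\beta).
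\end{equation}

\begin{lemma}\label{lem:apriori}
There is a random variable $\Theta_M$, with moments bounded in terms of $d,p,\kappa_0,M$ and $\|b^M\|$, such that every $b$-orbit and every $b_n$-orbit with values in $B_M$ satisfies
\[
w_Y(s,t)+|Y_t-Y_s|\le\Theta_M(t-s)^\alpha.
\]
\end{lemma}
\begin{proof}
Put $h=t-s$. By \eqref{dom} and \eqref{tail} with $n=0$, and by Young's inequality,
\[
K_{s,t}\le C\Xi^*h^\alpha(\Lambda_M^6+K_{s,t}^\beta)\le C\Xi^*\Lambda_M^6h^\alpha+\tfrac12K_{s,t}+C(\Xi^*h^\alpha)^{2q}.
\]
As $K_{s,t}$ is finite, it can be absorbed. The bound on $|Y_t-Y_s|$ then follows from Lemma \ref{lem:chain}(ii).
\end{proof}

\begin{lemma}\label{lem:noexp}
Almost surely, for every $L$ there is $M$ such that all $b$-orbits starting in $B_L$ stay in $B_M$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:apriori} with radius $d+1$ to the coefficients translated by $z\in\mathbb Z^d$. The resulting variables $\Theta^z$ have moments bounded uniformly in $z$. By the Borel--Cantelli lemma, $\Theta^z\le C(\omega)(1+|z|)^{\alpha/2}$. So an orbit in $B_M$ needs time at least $c(\omega)M^{-1/2}$ to move a unit distance. Up to its first exit from $B_M$, it therefore stays within $1+M^{1/2}/c(\omega)$ of its starting point. This is less than $M-L$ for large $M$.
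\end{proof}

\subsection{Uniqueness}
\begin{theorem}\label{thm:uniq}
Almost surely, for every $M$ and $\nu'\in(0,1)$ there is $C$ such that any two $b$-orbits $Y,Y':[s_0,t_0]\to B_{M-1}$ satisfy
\[
|Y_{t_0}-Y'_{t_0}|\le C|Y_{s_0}-Y'_{s_0}|^{\nu'}.
\]
\end{theorem}
\begin{proof}
Let $\Phi^n$ be the flow with drift $b_n$. Fix an integer $\ell\ge3/\alpha$ and put $h:=2^{-\ell n}$, so that $h^{1/6}\le h^\alpha\le2^{-3n}$. Fix rational numbers $\nu\in(\frac12,1)$ and $\eta>0$ with
\begin{equation}\label{choice}
\eta+\ell(1-\nu)-\gamma\nu/2\le-\gamma/4.
\end{equation}
They can be taken arbitrarily close to $1$ and $0$. Below, constants may depend on $\omega,M,\nu,\eta$, but not on $n$ or the orbits.

\textbf{Step 1 (the approximating flows).} Let $H_n$ be the largest $\nu$-H\"older constant on $B_M$ of the maps $\Phi^n_{u,v}$, for $u\le v$ in $h\mathbb Z\cap[0,1]$. By \eqref{en1} and Kolmogorov's theorem, $\E H_n^m\le C_mh^{-2}$ for all $m$, with deterministic $C_m$. By Proposition \ref{prop:Xi}, the moments of $\Xi_M(b_n)$ are bounded in $n$. The Borel--Cantelli lemma gives, almost surely,
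\[
H_n\le C2^{n\eta},\qquad\Xi_M(b_n)\le C2^n.
\]

\textbf{Step 2 (local errors).} For $I=[u,v]\in\cD_{\ell n}$ inside $[s_0,t_0]$, put $Y^I_r:=\Phi^n_{u,r}(Y_u)$ and $e_I:=|Y_v-Y^I_v|$. The path $Y^I$ is a $b_n$-orbit by Lemma \ref{lem:rel}(ii). By Lemma \ref{lem:apriori}, it stays in $B_M$ on $I$ as soon as $\Theta_Mh^\alpha<1$, which we assume. We have $\sum_Iw_Y(I)\le\Theta_M$, and $|b_n|\le2^n$ gives $\sum_Iw_{Y^I}(I)\le C2^n$. The two paths agree at $u$, so
\begin{multline*}
e_I\le|R^Y_I|+|R^{Y^I}_I|+\int_I|b-b_n|(r,Y_r)\dd r\\
+\Big|\int_Ib_n(r,Y_r)\dd r-A^{b_n}_I(Y_u)\Big|+\Big|\int_Ib_n(r,Y^I_r)\dd r-A^{b_n}_I(Y_u)\Big|.
\end{multline*}
Sum over $I$. The first two terms give at most $Ch^{1/6}2^n$, by \eqref{self} and H\"older's inequality. The third gives at most $C2^{-n\gamma/2}$, by \eqref{dom} and \eqref{tail}. The last two give at most $C2^{2n}h^\alpha$, by Lemma \ref{lem:chain}(i). Hence $\sum_Ie_I\le C2^{-n\gamma/2}$.

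\textbf{Step 3 (telescoping).} Let $s\le t$ be the first and last points of $h\mathbb Z$ in $[s_0,t_0]$. Across $I=[u,v]$, the function $r\mapsto\Phi^n_{r,t}(Y_r)$ changes by $\Phi^n_{v,t}(Y_v)-\Phi^n_{v,t}(Y^I_v)$. By \eqref{choice},
\[
|Y_t-\Phi^n_{s,t}(Y_s)|\le H_n\sum_Ie_I^\nu\le H_nh^{\nu-1}\Big(\sum_Ie_I\Big)^\nu\le C2^{-n\gamma/4}.
\]
The same holds for $Y'$. On $[s_0,s]$ and $[t,t_0]$ both orbits move by at most $C2^{-3n}$, by Lemma \ref{lem:apriori}. With $\Delta:=|Y_{s_0}-Y'_{s_0}|$, we obtain for all $n\ge n_0(\omega)$
\[
|Y_{t_0}-Y'_{t_0}|\le C2^{n\eta}\Delta^\nu+C2^{-n\gamma/4}.
\]
If $[s_0,t_0]$ contains no grid point, this follows directly from Lemma \ref{lem:apriori}.

For $\Delta=0$, let $n\to\infty$. For small $\Delta>0$, choose $2^{-n\gamma/4}$ comparable to $\Delta$ to get the bound $C\Delta^{\nu-4\eta/\gamma}$. This exponent can be made larger than $\nu'$. For the remaining $\Delta$ the claim is trivial.
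\end{proof}

\subsection{Existence}
\begin{proof}[Proof of Theorem \ref{thm:main}]
We work on the intersection of the countably many almost sure events above. Fix $(s_0,x)$. By Lemma \ref{lem:noexp} there is an integer $M>|x|$ such that no $b$-orbit from $(s_0,x)$ reaches the sphere $\{|y|=M\}$. Take any such $M$ and the corresponding $b_n$. Let $Y^n:=\Phi^n_{s_0,\cdot}(x)$, stopped at the first time $t_n$ at which it reaches this sphere, with $t_n=1$ if it does not.

By Lemma \ref{lem:apriori}, the functions $Y^n$ and $w_{Y^n}(s_0,\cdot\wedge t_n)$ are equicontinuous. Along a subsequence, they converge uniformly and $t_n\to t_*$. Call the limits $Y$ and $\bar w$, and put $w(s,t):=\bar w(t)-\bar w(s)$. The second bound in \eqref{self} passes to the limit, so $Y$ shadows $\psi$ with error $w$ on $[s_0,t_*]$. By \eqref{dom} and \eqref{tail}, $|b(r,Y_r)|$ is integrable there, and for $n\ge j$
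\[
\int_{s_0}^{t_*}|b-b_j|(r,Y_r)\dd r+\int_{s_0}^{t_n}|b_n-b_j|(r,Y^n_r)\dd r\le C2^{-j\gamma/2}.
\]
Each $b_j$ is continuous, so $\int_s^tb_n(r,Y^n_r)\dd r\to\int_s^tb(r,Y_r)\dd r$ for $t<t_*$. The orbits $Y^n$ are regular, so the first bound in \eqref{self} holds for them on all intervals. In the limit, $|R_{s,t}|\le C(t-s)^{1/3}w(s,t)^{5/6}$. Thus $Y$ is a regular $b$-orbit on $[s_0,t_*]$. By the choice of $M$ we have $|Y_{t_*}|<M$, which forces $t_n=1$ eventually.

By Lemma \ref{lem:rel}(i), $X^{s_0,x}:=Y$ solves \eqref{RDE} on $[s_0,1]$. Uniqueness and H\"older continuity follow from Theorem \ref{thm:uniq} and Lemma \ref{lem:noexp}.

By uniqueness, whenever $M>\sup|Y|$ the whole sequence $Y^n$ converges to $Y$, and so do the drift integrals. Letting $n\to\infty$ and then $M\to\infty$ shows that $Y$ is adapted. On $\{\sup|Y|<M\}$ we have $\int|\sigma(r,\Phi^n_{s_0,r}(x))-\sigma(r,Y_r)|^2\dd r\to0$, so the It\^o integrals converge in probability on this event. Hence $Y$ is a strong solution. Every weak solution is almost surely a $b$-orbit by Lemma \ref{lem:rel}(iii), and therefore equals $Y$.
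\end{proof}

\begin{remark}
Only Lemma \ref{lem:psi}(ii) needs more of $\sigma$ than ellipticity, continuity, and a uniform Lipschitz bound in $x$. For such $\sigma$, Theorem \ref{thm:main} holds with orbits in place of solutions of \eqref{RDE}. In particular, its assertions about \eqref{SDE} remain true.
\end{remark}

\section{Counterexamples}\label{s6}

\subsection{The endpoint $C_tL^d_x$}
Let $Q:=(\frac12,1)\times\{|x|<1\}$ and $\cL:=\partial_t-\frac12\Delta$, and let $\mathsf p(t,\cdot)$ be the density of $W_t$. In this subsection $\|\cdot\|$ denotes the norm of $L^1((0,1)\times\R^d)$. A pair $(\mu,F)$ is \emph{admissible} if
\begin{itemize}
\item $\mu-\mathsf p$ is bounded, $F$ is an integrable vector field, and both vanish outside $Q$;
\item $\inf_Q\mu>0$, and $\mu(t,\cdot)$ has mass $1$ for all $t$;
\item $\cL\mu+\dv F=0$ in distributions.
\end{itemize}
A \emph{drift} is a continuous vector field with compact support in $Q$, divergence-free if $d\ge2$. Our aim is to make $F-b\mu$ vanish for two pairs and one limiting $b$.

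Fix a smooth probability density $\phi$ supported in $B_1$ with $\mathcal I:=\int_{\{\phi>0\}}|\nabla\phi|^2/\phi<\infty$, for example the square of a smooth function. Put $\phi^y_r(x):=r^{-d}\phi((x-y)/r)$. For unit vectors $e$, let $\chi_e$ be orthogonal copies of one smooth vector field, supported in $B_2$, equal to $e$ on $B_1$, and divergence-free if $d\ge2$. Given $\delta>0$, choose constants
\[
a:=\frac\delta{\|\chi_e\|_{L^d}},\qquad V>a\ \text{ with }\ \frac{\mathcal I}{V-a}\le a,\qquad\kappa:=\frac a{8V}.
\]
An \emph{elementary flux} is a field
\[
G(t,x)=c\,\1_{[t_0,t_1]}(t)\,e\int_0^\ell\phi_\rho^{y+se}(x)\dd s,\qquad\rho=\frac{\kappa\ell}2,\quad c,\ell>0,
\]
where $[t_0,t_1]$ times the closed $\rho$-neighbourhood of the segment $[y,y+\ell e]$ lies in $Q$. It satisfies
\[
\|G\|=c\ell(t_1-t_0),\qquad\dv G=c\1_{[t_0,t_1]}(\phi^y_\rho-\phi_\rho^{y+\ell e}).
\]
For every $E\in L^1(Q;\R^d)$ and $\eta>0$ there are finitely many elementary fluxes with
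\begin{equation}\label{approx}
\Big\|E-\sum_kG_k\Big\|\le\eta,\qquad\sum_k\|G_k\|\le\|E\|+\eta.
\end{equation}
Indeed, approximate $E$ by a field that is constant on finitely many disjoint boxes. On a box where it has direction $e$, convolve in $x$ with $\ell^{-1}\int_0^\ell\phi^{se}_\rho\dd s$, which is an approximate identity as $\ell\to0$. Then replace the convolution by a Riemann sum.

\begin{lemma}\label{lem:move}
Let $(\mu,F)$ be admissible, $G$ elementary and $\eta>0$. There are an admissible pair $(\mu',F')$ and a drift $v$, vanishing for $t$ outside a finite union $\mathcal T$ of closed intervals, such that
\begin{gather*}
\sup_t\|v(t)\|_{L^d}\le\delta,\qquad|\mathcal T|+\|v\|+\|\mu'-\mu\|\le\eta,\\
\|F'-F+G-v\mu'\|\le(1-2\kappa)\|G\|+\eta,\qquad\|v\mu'\|\le4\kappa\|G\|+\eta.
\end{gather*}
\end{lemma}
\begin{proof}
Divide $[t_0,t_1]$ into $N$ periods of length $P$, and put $m:=cP$, so that $Nm\ell=\|G\|$. Take $r\le\rho/2$ so small that $2r^2+\ell r/V<P$.

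On one period, identified with $[0,P]$, let $\nu_t:=\phi^{z(t)}_{\lambda(t)}$, where $z$ and $\lambda$ are piecewise linear with four phases:
\begin{enumerate}
\item during a time $r^2$, $\lambda$ decreases from $\rho$ to $r$, while $z=y$;
\item during a time $\ell r/V$, $z$ moves to $y+\ell e$ at speed $V/r$, while $\lambda=r$;
\item during a time $r^2$, $\lambda$ returns to $\rho$;
\item both stay constant until time $P$.
\end{enumerate}
Then $\cL\nu+\dv j=0$, where
\[
j:=\Big(\dot z+\frac{\dot\lambda}\lambda(x-z)\Big)\nu+\frac12\nabla\nu.
\]
Phases (1), (3) and (4) contribute at most $2\rho+C(r+P/\rho)$ to $\iint|j|$.

Set $v=0$ outside phase (2). During that phase, set
\[
v(t,x):=\frac ar\,\zeta(t)\,\chi_e\Big(\frac{x-z(t)}r\Big),
\]
where $\zeta$ is continuous, takes values in $[0,1]$, vanishes at both ends of the phase, and has mean $\frac12$. Then $\|v(t)\|_{L^d}\le\delta$, and $\iint|v|\nu=a\ell/(2V)=4\kappa\ell$. During phase (2),
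\[
j-v\nu=\frac{V-a\zeta}r\,\nu e+\frac12\nabla\nu.
\]
We use the inequality $|Ae+u|\le A+e\cdot u+|u|^2/(2A)$, valid for $A>0$. The linear term integrates to zero, and $\nabla\nu=0$ where $\nu=0$. Therefore
\[
\int|j-v\nu|\dd x\le\frac1r\Big(V-a\zeta+\frac{\mathcal I}{8(V-a)}\Big)\le\frac1r\Big(V-a\zeta+\frac a8\Big).
\]
The time integral of the right side over phase (2) is $(1-3\kappa)\ell$. Since $2\rho=\kappa\ell$, one full period gives
\begin{equation}\label{gain}
\iint|j-v\nu|\le(1-2\kappa)\ell+C(r+P/\rho).
\end{equation}

Let $\bar\nu_t:=(1-t/P)\nu_0+(t/P)\nu_P$. Repeat $\nu,\bar\nu,j,v$ on all $N$ periods, extend them by zero, and define
\[
\mu':=\mu+m(\nu-\bar\nu),\qquad F':=F-G+mj-\frac m2\nabla\bar\nu.
\]
Within each period $m\partial_t\bar\nu=-\dv G$, and $\nu-\bar\nu$ vanishes at both ends. Hence $\cL\mu'+\dv F'=0$. Also $\mu'\ge\mu-m\rho^{-d}\sup\phi$, so the new pair is admissible for large $N$.

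It remains to collect the errors. We have $\|\mu'-\mu\|\le2m$ and $\|m\nabla\bar\nu\|\le Cm/\rho$. Further, $v\mu'=mv\nu+v(\mu-m\bar\nu)$, where $\mu-m\bar\nu$ is bounded on $Q$ independently of $r$. Finally, $|\mathcal T|=N\ell r/V$ and $\|v\|\le Cr^{d-1}|\mathcal T|$. Multiply \eqref{gain} by $Nm=c(t_1-t_0)$, and choose first $N$ large and then $r$ small.
\end{proof}

A \emph{state} consists of a drift $b$ and two admissible pairs $(\mu^i,F^i)$, $i=1,2$. Its \emph{defect} is $D:=\sum_i\|F^i-b\mu^i\|$.

\begin{proposition}\label{prop:stage}
For every state and every $\delta>0$ there is another state with defect at most $D/2$ and
\[
\sup_t\|\tilde b(t)-b(t)\|_{L^d}\le\delta,\qquad\sum_i\|\tilde\mu^i-\mu^i\|\le\delta,\qquad\sum_i\|\tilde b\tilde\mu^i-b\mu^i\|\le5D.
\]
\end{proposition}
\begin{proof}
We change the state finitely many times. The current drift will always be $b+u$ with $\sup_t\|u(t)\|_{L^d}\le\delta$, starting from $u=0$. Write $E^i:=F^i-(b+u)\mu^i$ for the current errors.

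A \emph{move} is specified by an index $i$ and an elementary flux $G$. Apply Lemma \ref{lem:move} to the current $i$th pair, and replace $u$ by
\[
u':=(1-\vartheta(t))u+v,
\]
where $0\le\vartheta\le1$ is continuous, $\vartheta=1$ on $\mathcal T$, and $\int\vartheta\le2\eta$. At each time, $u'$ equals either $v$ or $(1-\vartheta)u$. So the bound $\delta$ is preserved, however many moves are made. We have
\[
(b+u')(\mu^i)'-(b+u)\mu^i=v(\mu^i)'-\vartheta u(\mu^i)'+(b+u)((\mu^i)'-\mu^i).
\]
The last two terms have norm $O(\eta)$, with a constant that depends only on the state before the move. For the other index $i'$, the product $(b+u)\mu^{i'}$ changes by $(v-\vartheta u)\mu^{i'}$, which also has norm $O(\eta)$.

Thus, up to errors that we can make as small as we like, a move has two effects. It replaces $E^i$ by $E^i-G+\hat E$ with $\|\hat E\|\le(1-2\kappa)\|G\|$, and it changes $(b+u)\mu^i$ by at most $4\kappa\|G\|$.

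Let $D'>0$ be the current defect. By \eqref{approx}, approximate $E^1$ and $E^2$ by elementary fluxes, with total error at most $\kappa D'/4$ and total norm at most $(1+\kappa/4)D'$. Make one move for each flux. If the errors are small enough, the new defect is at most $(1-\kappa)D'$, because
\[
\frac\kappa4+(1-2\kappa)\Big(1+\frac\kappa4\Big)<1-\kappa.
\]
The products $(b+u)\mu^i$ change by at most $5\kappa D'$ in total. Repeat this round until the defect is at most $D/2$. The total change of the products is at most $\sum_n5\kappa(1-\kappa)^nD=5D$. The total change of the densities can be made less than $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:end}]
Take a small $\Phi\in C_c^\infty(Q;\R^d)$ with $\dv\Phi\not\equiv0$. Start from the state
\[
b=0,\qquad(\mu^1,F^1)=(\mathsf p,0),\qquad(\mu^2,F^2)=(\mathsf p+\dv\Phi,-\cL\Phi).
\]
Iterate Proposition \ref{prop:stage} with parameters $\delta_k$ whose sum is less than $\min(\delta,\|\dv\Phi\|)$. The drifts $b_k$ converge in $C([0,1];L^d)$ to some $b$ of norm at most $\delta$; fix a Borel version of it. The densities converge in $L^1$ to limits $\mu^1\ne\mu^2$. The products $b_k\mu^i_k$ form Cauchy sequences in $L^1$, and almost everywhere convergence along a subsequence identifies their limits as $b\mu^i$. The defects tend to zero, so
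\[
\cL\mu^i+\dv(b\mu^i)=0,\qquad\|b\mu^i\|<\infty.
\]
Moreover, $\mu^i(t,\cdot)$ is a probability density for almost every $t$, and $\mu^i=\mathsf p$ for $t<\frac12$.

We now use the superposition principle \cite[Remark 2.3 and Theorem 2.5]{Tre}. It states that a probability solution of a Fokker--Planck equation, whose coefficients are integrable against it, agrees for almost every $t$ with the marginals of a solution of the associated martingale problem. By L\'evy's characterization, we obtain two weak solutions of \eqref{SDE} from $0$ with different marginals.
\end{proof}

\subsection{The remaining exponents}
\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
The complement of $\cJ^*$ splits into three cases.

\textbf{Case 1: $(p,q)=(d,\infty)$.} Take $b$ from Theorem \ref{thm:end}. If the set in question were null, pathwise uniqueness would hold. The Yamada--Watanabe theorem would then give uniqueness in law, a contradiction.

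\textbf{Case 2: $d/p+2/q>1$.} Examples of the following kind are known; compare \cite{GG}. Choose $\lambda\in(0,\frac12)$ with $\lambda(1+d/p)+1/q>1$. Choose $\tau\in(0,1]$ such that, with positive probability, $|W_t|<t^\lambda$ on $(0,\tau]$. The drift
\[
b(t,x):=\lambda t^{\lambda-1}\sgn(x_1)\,e_1\,\1_{\{|x|\le2t^\lambda,\ 0<t\le\tau\}}
\]
lies in $\mL^p_q$. On that event, both $W_t\pm(t\wedge\tau)^\lambda e_1$ are solutions.

\textbf{Case 3: $d=1$ and $1<p<2$.} We show that solutions can coalesce, and then reverse time. The exceptional initial value will be random, as for the skew Brownian flow \cite{BK}. Fix $\lambda\in(\frac12,\frac1p)$ and put
\[
\varsigma(y):=2+\sgn(y)(|y|\wedge1)^{1-\lambda}.
\]
This function is bounded and continuous, so there is a weak solution of the system
\[
\dd U=\varsigma(U)\dd B,\quad\dd U'=\varsigma(U')\dd B,\qquad U_0=0,\quad U'_0=z_0\in(0,\tfrac12).
\]
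We claim that, for small $z_0$, the martingale $Z:=U'-U$ hits $0$ by time $1$ with positive probability. Suppose it does not, and let $\theta:=2\lambda-1\in(0,1)$. It\^o's formula for $Z^\theta$, with localization, gives
\[
\E\int_0^1Z^{\theta-2}(\varsigma(U')-\varsigma(U))^2\dd t\le Cz_0^\theta.
\]
On $\{|U|\le Z\le\frac12\}$ we have $\varsigma(U')-\varsigma(U)\ge cZ^{1-\lambda}$. Also $\mathbb P(Z_t>\frac12)\le2z_0$. Hence
\[
\E\int_0^1Z^{-1}\1_{\{|U|\le Z\}}\dd t\le Cz_0^\theta.
\]
Let $h$ be smooth and convex with $h(u)=|u|$ for $|u|\ge1$, and put $H(u,z):=zh(u/z)$ for $z>0$. Then $H\ge|u|$, the gradient of $H$ is bounded, and $|\nabla^2H|\le Cz^{-1}\1_{\{|u|\le z\}}$. It\^o's formula gives $\E|U_1|\le\E H(U_1,Z_1)\le Cz_0^\theta$. But $\E U_1^2\ge1$ and $\E U_1^4\le C$, so $\E|U_1|\ge c>0$. This proves the claim.

Redefine $U'$ to equal $U$ after they meet. Let $S(y):=\int_0^y\dd u/\varsigma(u)$ and $b:=\frac12\varsigma'\circ S^{-1}$. Then $|b(x)|\le C|x|^{-\lambda}\1_{\{|x|\le1\}}$, so $b\in L^p$. By the It\^o--Tanaka and occupation times formulas, $X=S(U)$ and $X'=S(U')$ both solve $\dd X=-b(X)\dd t+\dd B$, with absolutely convergent drift integrals. So $X_{1-t}$ and $X'_{1-t}$ solve the equation with drift $b$, driven by the Brownian motion $W_t:=B_{1-t}-B_1$. They differ at time $1$, and with positive probability they agree at time $0$.
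\end{proof}

\subsection{The diffusion coefficient}
\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
Take $d=1$; in general, use $\operatorname{diag}(\sigma(t,x_1),1,\dots,1)$. Let $\mathsf d(x):=\operatorname{dist}(x,\mathbb Z)$. For a series $\sum_jc_j\mathsf d(2^jx)$ and an interval $[i2^{-j},(i+1)2^{-j}]$, the value at the midpoint exceeds the mean of the endpoint values by $c_j/2$. For any solution and $s\le u\le t$,
\begin{equation}\label{deltaJ}
|\Gamma_{s,u}(Y_s)+\Gamma_{u,t}(Y_u)-\Gamma_{s,t}(Y_s)|=|J_{s,t}-J_{s,u}-J_{u,t}|\le3w(s,t)^\theta.
\end{equation}

\emph{Time regularity.} Let $\sigma(t):=1+\sum_{j\ge0}2^{-j/2}\mathsf d(2^jt)$, which is $\frac12$-H\"older, and let $t_i:=i2^{-k}$. If a solution exists, \eqref{deltaJ} gives
\[
\sum_i|\sigma(t_i)-\sigma(t_{i-1})|\,|W_{t_i,t_{i+1}}|\to0\qquad(k\to\infty).
\]
At least half of the increments of $\sigma$ have size at least $2^{-k/2}/2$. So the sum has mean bounded below and variance $O(2^{-k})$. Almost surely, it does not tend to $0$.

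\emph{Space regularity.} Let $g(x):=\sum_{j\ge1}j^{-2}(\mathsf d(2^jx)-\frac14)$ and $\sigma(x):=(4+2\int_0^xg)^{1/2}$. Then $\sigma\in C_b^1$, $\sigma^2\ge3$ and $\sigma\sigma'=g$. The oscillation of $g$ on any interval of length $r\le\frac12$ is at least $c/\log^2r$.

Split $[0,1]$ into $2^k$ intervals $[s,s+3h]$. Call one \emph{good} if $\sqrt h\le|W_{s,s+h}|\le2\sqrt h$ and $W([s,s+h])\subset W([s+2h,s+3h])$. These events are independent, with a positive probability that does not depend on $h$. Almost surely, a fixed positive fraction of the intervals is good for all large $k$.

If a solution exists, then by superadditivity some good interval has $w(s,s+3h)\le Ch$. On it, $|Y_{s+h}-Y_s|\ge\sqrt h$ for large $k$. For $u\in[s,s+h]$, choose $t\in[s+2h,s+3h]$ with $W_t=W_u$. Then $\mW_{u,t}=-(t-u)/2$, and \eqref{deltaJ} becomes
\[
\tfrac12(t-u)|g(Y_u)-g(Y_s)|\le Ch^\theta.
\]
So $g$ oscillates by at most $Ch^{\theta-1}$ on an interval of length $\sqrt h$. This is impossible for large $k$.
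\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:kol}}\label{app}
(i) Kolmogorov's theorem bounds the moments of the $\beta$-H\"older norm of $F$ on $B_{M+1}$. It also bounds the moments of $\sup|F|$ over $k+[0,1]^d$, uniformly in $k\in\mathbb Z^d$. Since $\sum_k(1+|k|)^{-\beta m}<\infty$ for large $m$, the variable $\sup_y|F(y)|(1+|y|)^{-\beta}$ has all moments. This handles $y\notin B_{M+1}$, because there $|x-y|\ge(1+|y|)/(M+2)$ for $x\in B_M$.

(ii) We may assume $\phi\le1$. By Kolmogorov's theorem, the $\frac\kappa2$-H\"older constant $H$ of $Z$ has all moments. The set $D_j:=\{2^{-j-1}<\phi\le2^{-j}\}$ contains a $2^{-2j/\kappa}$-net $N_j$ with at most $C2^{2nj/\kappa}$ points. Then $\sup_{D_j}|Z|\le\max_{N_j}|Z|+2^{-j}H$, so
\[
\Big\|\sup_{D_j}|Z|\Big\|_m\le C2^{-j}2^{2nj/(\kappa m)}.
\]
For large $m$, the series $\Lambda:=\sum_{j\ge0}2^{a(j+1)}\sup_{D_j}|Z|$ converges in $L^m$. On $\{\phi=0\}$, the field vanishes almost surely on a countable dense subset, and hence everywhere. \qed

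\end{document}
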